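# A Short Proof of the Unitarity of the Two-Parameter Free Unitary Segal–Bargmann Transform and of its Biane–Gross–Malliavin Identification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ho showed that the large-$N$ limit of the two-parameter Segal–Bargmann–Hall transform on $\mathbb U(N)$ is a unitary integral operator onto a reproducing kernel Hilbert space, and identified it with a Fock space transform. We give short proofs of both theorems for all $s\ge t/2>0$. Injectivity, the main difficulty, is obtained by sweeping a measure onto the unit circle and applying Walsh's theorem on harmonic polynomials. The argument has no cases, and it includes the value $s=4$, which the earlier proof of injectivity excludes.

## 1. Introduction

The transform of Segal [17] and Bargmann [1] applies the heat operator to a function on $\mathbb R^n$ and continues the result analytically. It is unitary from a Gaussian $L^2$ space onto a space of entire functions. Hall [12] carried the construction over to compact Lie groups, and Driver and Hall [7] introduced a version with two parameters $s>t/2>0$. Gross and Malliavin [11] derived Hall's transform from the Segal–Bargmann transform on Wiener space.

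Biane [4] used a free version of the Gross–Malliavin construction to propose a large-$N$ limit of Hall's transform on $\mathbb U(N)$, and wrote it as an integral operator. Cébron [6] and Driver, Hall and Kemp [8] proved that it is indeed the limit. The latter authors also obtained a two-parameter limit $\mathscr G_{s,t}$ on Laurent polynomials. Ho [15] found the integral kernel of $\mathscr G_{s,t}$ and extended Biane's theorems to it. Hall and Kemp [14] later used these transforms to locate the Brown measure of free multiplicative Brownian motion.

We now state Ho's results. Let $\mathbb D$ be the unit disk and $\mathbb U$ the unit circle. Let $\nu_s$ be the law of free unitary Brownian motion at time $s$, and put
$$f_\beta(z)=z\exp\Big(\frac\beta2\,\frac{1+z}{1-z}\Big),\qquad \beta\in\mathbb R .$$
The map $f_s$ has a right inverse $\chi_s:\mathbb D\to\mathbb D$. Both $\chi_s$ and $\chi_{s,t}=f_{s-t}\circ\chi_s$ extend continuously to $\overline{\mathbb D}$. Define
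$$\Sigma_{s,t}=\{\zeta\in\mathbb C\setminus\{0\}:\ \zeta\notin\chi_{s,t}(\overline{\mathbb D}),\ \ \zeta^{-1}\notin\chi_{s,t}(\overline{\mathbb D})\}.$$
For $\zeta\in\Sigma_{s,t}$ and $\varphi\in L^2(\nu_s)$, set
$$k_\zeta(\omega)=\frac{|1-\chi_s(\omega)|^2}{(\zeta-\chi_{s,t}(\omega))(\zeta^{-1}-\overline{\chi_{s,t}(\omega)})}\,\frac{1-|\chi_{s,t}(\omega)|^2}{1-|\chi_s(\omega)|^2},
\qquad
\tilde{\mathscr G}_{s,t}\varphi(\zeta)=\int_{\mathbb U}\varphi\,k_\zeta\,d\nu_s .$$

**Theorem 1.1.** *Let $s\ge t/2>0$.*

1. *The transform $\tilde{\mathscr G}_{s,t}$ is a unitary isomorphism from $L^2(\nu_s)$ onto the reproducing kernel Hilbert space $\mathscr A_{s,t}$ of analytic functions on $\Sigma_{s,t}$ with the positive-definite sesqui-analytic kernel*
$$K(z,\zeta)=\int_{\mathbb U}k_z\,\overline{k_\zeta}\,d\nu_s .$$
2. *It maps the Laurent polynomials bijectively onto themselves. On them it coincides with the large-$N$ limit $\mathscr G_{s,t}$, which is defined for $s>t/2$.*

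The second theorem concerns the free Segal–Bargmann transform $\mathscr S_{s,t}$ on Fock space, the free unitary Brownian motion $u=u_s(1)$, and the free multiplicative Brownian motion $b=b_{s,t}(1)$. These are recalled in Section 2. Write $L^2(u,\tau)$ and $L^2_{\rm hol}(b,\tau)$ for the $L^2$ closures of the Laurent polynomials in $u$ and in $b$.

**Theorem 1.2.** *Let $s\ge t/2>0$.*

1. *The holomorphic functional calculus $F\mapsto F(b)$ extends from the Laurent polynomials to an isometry of $\mathscr A_{s,t}$ onto $L^2_{\rm hol}(b,\tau)$.*
2. *The transform $\mathscr S_{s,t}$ maps $L^2(u,\tau)$ onto $L^2_{\rm hol}(b,\tau)$.*
3. *The following diagram commutes, and its four maps are unitary isomorphisms.*
$$\begin{array}{ccc}
L^2(\nu_s)&\xrightarrow{\ \varphi\,\mapsto\,\varphi(u)\ }&L^2(u,\tau)\\[2pt]
{\scriptstyle\tilde{\mathscr G}_{s,t}}\big\downarrow&&\big\downarrow{\scriptstyle\mathscr S_{s,t}}\\[2pt]
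\mathscr A_{s,t}&\xrightarrow{\ F\,\mapsto\,F(b)\ }&L^2_{\rm hol}(b,\tau)
\end{array}$$

These are Theorems 1.2 and 1.3 of [15], in the full forms given in Sections 4 and 5 there. The formulas in the introduction of [15] contain misprints, and we follow those later sections. Theorem 1.2 is stated there for $s>t/2$ only. We do not revisit the other results of [15], such as the inclusion of $\mathscr A_{s,t}$ in a Hardy space or the limit $s\to\infty$.

The heart of Theorem 1.1 is injectivity. Ho, following Biane [4, Lemma 17], proves it in two cases.

* For $s<4$, he rewrites the transform as a Cauchy integral and estimates it at the corners of $\partial\Sigma_{s,t}$. He then applies Calderón's theorem and transfers the problem to $H^2(\mathbb D)$ through four conformal maps.
* For $s>4$, he shows that a function in the null space is orthogonal to the powers of $\chi_{s,t}$ and of $\overline{\chi_{s,t}}$, and appeals to density.

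The value $s=4$ is excluded from that lemma, and we have not found it treated elsewhere.

Our observation is that a version of the second argument works for every $s$. On the circle, $\tilde{\mathscr G}_{s,t}\varphi$ is the density of the balayage of a measure on the Jordan curve $\chi_{s,t}(\mathbb U)$. If this density vanishes on $\Sigma_{s,t}$, then the balayage lies on that same curve. Walsh's theorem forces the two measures to be equal. One of them lives in $\mathbb D$ and the other on $\mathbb U$, so both are zero. The only estimate required is that the reciprocal of the density of $\nu_s$ is integrable over the set where that density is positive.

The other ingredients are shortened forms of known arguments. The Cauchy–Schwarz proof that $\chi_{s,t}$ is one-to-one is due to Hall and Ho [13, Theorem 3.8]. The generating function in Proposition 3.4 and the resolvent martingale in Lemma 4.1 come from Biane [4] and Ho [15]. We treat the martingale by one formal computation for both Brownian motions, and finish by induction on the Fock space degree. This removes the need for moment formulas, Chebyshev polynomials and convergence arguments. No lemma of [13] or [15] is assumed.

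Section 2 lists the facts that we quote. Theorem 1.1 is proved in Section 3 and Theorem 1.2 in Section 4.

## 2. Background and Preliminaries

Throughout, $s\ge t/2>0$, so that $|s-t|\le s$. Normalized Haar measure on $\mathbb U$ is denoted by $m$.

### 2.1. The Large-$N$ Limit on $\mathbb U(N)$

Define polynomials $q_n^\beta$ by
$$\frac1{1-f_\beta(z)x}=\sum_{n\ge0}q_n^\beta(x)\,z^n .$$
Then $q_0^\beta=1$ and $q_n^\beta$ has degree exactly $n$. Hence, for each $\beta$, the constant $1$ and the functions $q_n^\beta(x^{\pm1})$, $n\ge1$, form a basis of the Laurent polynomials.

Let $s>t/2$. The transform $S^N_{s,t}$ applies $e^{\frac t2\Delta_{\mathbb U(N)}}$ entrywise to a matrix-valued function and continues the result analytically to $\mathbb{GL}(N)$. The metric on $\mathfrak u(N)$ is $N\operatorname{Tr}(X^*X)$, and $\mathbb{GL}(N)$ carries the two-parameter heat kernel measure $\mu^N_{s,t}$. We quote the description of the limit, which is also the starting point of [15].

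**Theorem 2.1** ([8, Section 1]). *For each Laurent polynomial $p$ there is a unique Laurent polynomial $\mathscr G_{s,t}p$ such that $\|S^N_{s,t}p-\mathscr G_{s,t}p\|^2=O(N^{-2})$ in $L^2(\mu^N_{s,t})$, matrices being measured in the normalized Hilbert–Schmidt norm. The polynomials $p_k$ with $\mathscr G_{s,t}p_k=x^k$ satisfy*
$$\sum_{k\ge1}p_k(x)f_{s-t}(z)^k=\frac1{1-f_s(z)x}-1 .$$

The Laplacian $\Delta_{\mathbb U(N)}$ and the measure $\mu^N_{s,t}$ are invariant under inversion in the group. Therefore $\mathscr G_{s,t}$ commutes with the substitution $x\mapsto x^{-1}$. It also fixes $1$. Applying it to each coefficient of the identity in Theorem 2.1 gives
$$\mathscr G_{s,t}\big[q_n^s(x^{\pm1})\big]=q_n^{s-t}(x^{\pm1}),\qquad n\ge0. \tag{2.1}$$

### 2.2. The Measure $\nu_s$

The measure $\nu_s$ is the probability measure on $\mathbb U$ whose $\Sigma$-transform is $f_s(z)/z$; see [2, 4]. Explicitly, put
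$$\kappa(z)=\int_{\mathbb U}\frac{1+\omega z}{1-\omega z}\,\nu_s(d\omega),\qquad \chi_s=\frac{\kappa-1}{\kappa+1}.$$
Then $\kappa(0)=1$ and $\operatorname{Re}\kappa>0$ on $\mathbb D$, so $\chi_s$ maps $\mathbb D$ into $\mathbb D$. The defining property of $\nu_s$ is that $\chi_s$ and $f_s$ are mutually inverse near $0$. By analytic continuation, $f_s(\chi_s(z))=z$ on all of $\mathbb D$.

### 2.3. Harmonic Polynomials

A harmonic polynomial is a function $p+\bar q$, where $p$ and $q$ are polynomials in a complex variable.

**Theorem 2.2** (Walsh [18]; see also [10, Chapter II]). *Every continuous function on a Jordan curve in $\mathbb C$ is a uniform limit of harmonic polynomials.*

Consequently, two finite complex measures on a Jordan curve are equal if they give the same integral to every harmonic polynomial.

### 2.4. Semicircular and Elliptic Systems on a Fock Space

For a real Hilbert space $\mathscr H$, let $\mathcal F(\mathscr H)$ be the full Fock space over its complexification, with vacuum $\Omega$. Let $X(h)=a_h+a_h^*$ be the sum of the annihilation and creation operators. The state $\tau(A)=\langle A\Omega,\Omega\rangle$ is a faithful trace on the von Neumann algebra generated by the $X(h)$. The map $A\mapsto A\Omega$ identifies the $L^2$ space of this algebra with $\mathcal F(\mathscr H)$; see [4].

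Take $\mathscr H=L^2(\mathbb R)$ and $h_r=\mathbf 1_{[0,r]}$. Define operators on $\mathcal F(\mathscr H)$ and on $\mathcal F(\mathscr H\oplus\mathscr H)$, respectively, by
$$X_r=X(h_r),\qquad Z_r=\sqrt{s-\tfrac t2}\;X(h_r,0)+i\sqrt{\tfrac t2}\;X(0,h_r).$$
The map $\delta(h)=s^{-1/2}\big(\sqrt{s-t/2}\,h,\ i\sqrt{t/2}\,h\big)$ is an isometry. Its tensor powers give an isometry $\delta:\mathcal F(\mathscr H)\to\mathcal F(\mathscr H\oplus\mathscr H)$ that fixes $\Omega$, and
$$\delta(\sqrt s\,X_r\Omega)=Z_r\Omega. \tag{2.2}$$
The free Segal–Bargmann transform of [15] is the isometry between $L^2$ spaces defined by
$$\mathscr S_{s,t}(A)\,\Omega=\delta(A\Omega).$$

### 2.5. Free Stochastic Calculus and the Brownian Motions

Let $(W,\beta)$ denote either $(\sqrt s\,X,\ s)$ or $(Z,\ s-t)$. Let $\mathscr W_r$ be the von Neumann algebra generated by the operators $X(\cdot)$ whose arguments are supported in $[0,r]$. A process $A$ is adapted if $A_r\in\mathscr W_r$ for all $r$.

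We use the following standard facts [5, 16]. For norm-continuous adapted processes $A$ and $B$, the integral $\int_0^rA\,dW\,B$ is the limit of its left-endpoint Riemann sums, and its trace is zero. Itô's rule $d(AB)=dA\,B+A\,dB+dA\,dB$ holds, where
$$dW\,C\,dW=\beta\,\tau(C)\,dr$$
for adapted $C$, and all other products of differentials vanish.

There is a unique norm-continuous adapted process $g$ with $g_0=1$ that solves the first equation below. It is invertible, and its inverse solves the second:
$$dg=ig\,dW-\tfrac\beta2\,g\,dr,\qquad d(g^{-1})=-i\,dW\,g^{-1}-\tfrac\beta2\,g^{-1}dr. \tag{2.3}$$
For $W=Z$, this process is the free multiplicative Brownian motion $b_{s,t}(r)$. For $W=\sqrt s\,X$, it is the free unitary Brownian motion $u_s(r)$, and $u_s(1)$ is a unitary operator with law $\nu_s$ [3].

## 3. The Integral Transform

### 3.1. The Subordination Function

Put
$$I(w)=\int_0^1|w|^{2a}\,da,\qquad \Lambda=\{w\in\overline{\mathbb D}:\ sI(w)\le|1-w|^2\}.$$
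The set $\Lambda$ is compact and symmetric under conjugation. It contains $0$ but not $1$. The ratio $|1-w|^2/I(w)$ is the function $T$ of [9], and the next lemma is a special case of [13, Theorem 3.8].

**Lemma 3.1.** *If $|\beta|\le s$, then $f_\beta$ is one-to-one on $\Lambda$.*

*Proof.* Suppose that $f_\beta(w_1)=f_\beta(w_2)$ for distinct $w_1,w_2\in\Lambda$. Neither point is $0$, and
$$w_1=w_2e^{\ell},\qquad\text{where}\quad \ell=\frac{\beta\,(w_2-w_1)}{(1-w_1)(1-w_2)} .$$
Substitute this value of $\ell$ for the prefactor in $w_1-w_2=\ell\int_0^1w_2e^{a\ell}\,da$, and cancel $w_1-w_2$. The triangle and Cauchy–Schwarz inequalities then give
$$|1-w_1||1-w_2|=\Big|\beta\int_0^1w_2e^{a\ell}da\Big|\le s\int_0^1|w_1|^a|w_2|^{1-a}da\le s\sqrt{I(w_1)I(w_2)}\le|1-w_1||1-w_2| .$$
So equality holds throughout. Equality in the triangle inequality makes $\ell$ real. Equality in the Cauchy–Schwarz inequality makes $|w_1|^a/|w_2|^{1-a}$ constant in $a$, so $|w_1|=|w_2|=1$. Thus $\ell=0$ and $w_1=w_2$, a contradiction. ∎

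From now on we write $\chi=\chi_{s,t}$.

**Proposition 3.2.** *The maps $\chi_s$, $\kappa$ and $\chi$ extend continuously to $\overline{\mathbb D}$ and commute with complex conjugation. The extension of $\chi$ is one-to-one, and*
$$\chi_s(z)=ze^{-s\kappa(z)/2},\qquad \chi(z)=ze^{-t\kappa(z)/2}. \tag{3.1}$$
*Moreover $\nu_s=\rho\,m$, where $\rho=\operatorname{Re}\kappa=(1-|\chi_s|^2)/|1-\chi_s|^2$ on $\mathbb U$.*

*Proof.* For $0<|w|<1$ we have $1-|w|^2=-2I(w)\log|w|$, and so
$$\log|f_s(w)|=\Big(1-\frac{sI(w)}{|1-w|^2}\Big)\log|w| .$$
Since $|f_s\circ\chi_s|<1$ on $\mathbb D$, it follows that $\chi_s(\mathbb D)\subset\Lambda$.

By Lemma 3.1, $f_s$ is a homeomorphism of $\Lambda$ onto a compact set. This set contains $\mathbb D$, and hence $\overline{\mathbb D}$. The inverse homeomorphism extends $\chi_s$ to a continuous injection $\overline{\mathbb D}\to\Lambda$ that commutes with conjugation. As $1\notin\Lambda$, the functions $\kappa=(1+\chi_s)/(1-\chi_s)$ and $\chi=f_{s-t}\circ\chi_s$ extend as well. Lemma 3.1 with $\beta=s-t$ shows that $\chi$ is one-to-one. The identity $f_s(\chi_s(z))=z$ gives (3.1).

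Finally, $\operatorname{Re}\kappa(z)=\operatorname{Re}\kappa(\bar z)$ is the Poisson integral of $\nu_s$, and it is continuous on $\overline{\mathbb D}$. Its boundary values are therefore the density of $\nu_s$. ∎

Let $E=\{\omega\in\mathbb U:\rho(\omega)>0\}$. By (3.1), $\chi$ maps $\mathbb D\cup E$ into $\mathbb D$ and maps $\mathbb U\setminus E$ into $\mathbb U$. The set $\chi(\overline{\mathbb D})$ is compact and symmetric under conjugation. Hence $\Sigma_{s,t}$ is open, and
$$\mathbb U\setminus\Sigma_{s,t}=\chi(\mathbb U\setminus E). \tag{3.2}$$
In [15], $\chi$ is continued beyond the circle by inversion, and $\Sigma_{s,t}$ is the complement of the closure of its image. This is the same set as ours.

### 3.2. The Kernel

**Lemma 3.3.** *We have $\int_E\rho^{-1}\,dm\le 2(2+s)$. Consequently, every $\varphi\in L^2(\nu_s)$ is integrable over $E$ with respect to $m$.*

*Proof.* Let $\omega\in E$ and write $\kappa(\omega)=x+iy$, so that $x=\rho(\omega)$. By (3.1), $|\kappa-1|^2/|\kappa+1|^2=e^{-sx}$ at $\omega$. This rearranges to
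$$x^2+y^2+1=2x\coth(sx/2).$$
Since $1\le a\coth a\le1+a^2/3$ for $a>0$, we obtain $|y^2-(4/s-1)|\le(1+s)x^2$. With $c=\sqrt{\max(4/s-1,\,0)}$, this gives
$$(|y|-c)^2\le|y^2-c^2|\le(1+s)x^2 .$$

The functions $h_\pm=\operatorname{Re}\,(\kappa\pm ic)^{-1}$ are positive and harmonic in $\mathbb D$, and continuous on $\mathbb D\cup E$. At $\omega$ they satisfy
$$h_++h_-\ \ge\ \frac{x}{x^2+(|y|-c)^2}\ \ge\ \frac1{(2+s)\rho}.$$
Fatou's lemma and the mean value property give $\int_Eh_\pm\,dm\le h_\pm(0)\le1$. This proves the bound. The last assertion follows from the Cauchy–Schwarz inequality. ∎

Consider the Poisson kernel, continued analytically in $\zeta$:
$$P(w,\zeta)=\frac{1-|w|^2}{(\zeta-w)(\zeta^{-1}-\bar w)}=\frac1{1-w\zeta^{-1}}+\frac1{1-\bar w\zeta}-1 .$$
For $\zeta\in\Sigma_{s,t}$, the function $P(\chi(\cdot),\zeta)$ equals $\rho\,k_\zeta$ on $E$ and vanishes on $\mathbb U\setminus E$. Therefore
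$$\tilde{\mathscr G}_{s,t}\varphi(\zeta)=\int_E\varphi(\omega)\,P(\chi(\omega),\zeta)\,m(d\omega). \tag{3.3}$$
On $\mathbb U$ we have $1-|\chi|^2=1-e^{-t\rho}\le t\rho$. So $k_\zeta$ is bounded on $E$, uniformly for $\zeta$ in compact subsets of $\Sigma_{s,t}$. In particular $k_\zeta\in L^2(\nu_s)$, and $\tilde{\mathscr G}_{s,t}\varphi$ is analytic by Morera's theorem.

**Proposition 3.4.** *For $n\ge0$ and $\zeta\in\Sigma_{s,t}$,*
$$\tilde{\mathscr G}_{s,t}\big[q_n^s(\omega^{\pm1})\big](\zeta)=q_n^{s-t}(\zeta^{\pm1}).$$

*Proof.* The functions $H_\pm(z)=(1-\chi(z)\zeta^{\pm1})^{-1}$ are analytic in $\mathbb D$, continuous on $\overline{\mathbb D}$, and equal to $1$ at $0$. On $\mathbb U$,
$$P(\chi(\omega),\zeta)=H_-(\omega)+H_+(\bar\omega)-1 .$$
The integral (3.3) may be taken over all of $\mathbb U$. It shows that $\tilde{\mathscr G}_{s,t}[\omega^{\pm n}](\zeta)$ is the $n$-th Taylor coefficient of $H_\pm$. Thus, as power series in $z$,
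$$\tilde{\mathscr G}_{s,t}\Big[\frac1{1-z\omega^{\pm1}}\Big](\zeta)=\frac1{1-\chi(z)\zeta^{\pm1}} .$$
Replace $z$ by $f_s(z)$, use $\chi\circ f_s=f_{s-t}$ near $0$, and compare coefficients. ∎

### 3.3. The Range of the Transform

**Proposition 3.5.** *The transform $\tilde{\mathscr G}_{s,t}$ is injective on $L^2(\nu_s)$.*

*Proof.* Suppose that $\tilde{\mathscr G}_{s,t}\varphi=0$. By Proposition 3.2, $\chi$ is a homeomorphism of $\mathbb U$ onto a Jordan curve $\Gamma$. Let $\lambda$ be the image under $\chi$ of the measure $\mathbf 1_E\,\varphi\,m$. It is finite by Lemma 3.3, and it is carried by $\chi(E)\subset\Gamma\cap\mathbb D$.

For $w\in\mathbb D$, the function $P(w,\cdot)$ is a probability density on $\mathbb U$. By Fubini's theorem,
$$F(\zeta)=\int P(w,\zeta)\,\lambda(dw)$$
is defined for almost every $\zeta\in\mathbb U$ and belongs to $L^1(m)$. Fubini's theorem and Poisson's formula also give
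$$\int_{\mathbb U} h\,F\,dm=\int h\,d\lambda\qquad\text{for every harmonic polynomial }h. \tag{3.4}$$

By (3.3), $F=\tilde{\mathscr G}_{s,t}\varphi=0$ on $\mathbb U\cap\Sigma_{s,t}$. By (3.2), the measure $F\,m$ is therefore carried by $\Gamma\cap\mathbb U$. Now $F\,m$ and $\lambda$ are both measures on $\Gamma$, so (3.4) and Theorem 2.2 show that they are equal. They are carried by disjoint sets, so both vanish. Since $\chi$ is a homeomorphism, $\varphi=0$ almost everywhere on $E$. ∎

In particular $\Sigma_{s,t}$ is not empty, so a Laurent polynomial is determined by its restriction to this open set.

*Proof of Theorem 1.1.* We have $\tilde{\mathscr G}_{s,t}\varphi(\zeta)=\langle\varphi,\overline{k_\zeta}\rangle$ and
$$K(z,\zeta)=\langle\overline{k_\zeta},\overline{k_z}\rangle=\tilde{\mathscr G}_{s,t}\overline{k_\zeta}\,(z).$$
Thus $K$ is a positive-definite kernel. It is analytic in $z$ and, being Hermitian, anti-analytic in $\zeta$.

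The functions $K(\cdot,\zeta)$ span a dense subspace of $\mathscr A_{s,t}$ by definition. The functions $\overline{k_\zeta}$ span a dense subspace of $L^2(\nu_s)$ by Proposition 3.5. The two families have the same inner products. Hence $\overline{k_\zeta}\mapsto K(\cdot,\zeta)$ extends to a unitary isomorphism $V:L^2(\nu_s)\to\mathscr A_{s,t}$, and
$$V\varphi(\zeta)=\langle V\varphi,K(\cdot,\zeta)\rangle=\langle\varphi,\overline{k_\zeta}\rangle=\tilde{\mathscr G}_{s,t}\varphi(\zeta).$$
This proves part 1.

By Proposition 3.4, $\tilde{\mathscr G}_{s,t}$ carries one basis of the Laurent polynomials onto another. By (2.1), $\mathscr G_{s,t}$ acts on that basis in the same way. This proves part 2. ∎

## 4. The Biane–Gross–Malliavin Theorem

### 4.1. A Resolvent Martingale

Let $W$, $\beta$ and $g$ be as in Section 2.5. Consider the formal power series in $z$
$$Q^\pm_r=\frac1{1-f_{\beta r}(z)\,g_r^{\pm1}}-1=\sum_{n\ge1}q_n^{\beta r}(g_r^{\pm1})\,z^n .$$
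Each coefficient is a polynomial in $g_r^{\pm1}$ whose scalar coefficients are smooth in $r$. Itô's rule therefore applies to it. All identities below are read coefficient by coefficient, so no question of convergence in $z$ arises.

**Lemma 4.1.** *We have*
$$Q^+_r=\frac z{1-z}+i\int_0^rQ^+\,dW\,(1+Q^+),\qquad Q^-_r=\frac z{1-z}-i\int_0^r(1+Q^-)\,dW\,Q^- .$$

*Proof.* Put $B=f_{\beta r}(z)g_r$, $R=(1-B)^{-1}$ and $Q=Q^+=RB$. By (2.3) and the formula for $f_{\beta r}$,
$$dB=iB\,dW+\frac{\beta z}{1-z}\,B\,dr .$$
Itô's rule applied to $R(1-B)=1$ gives $dR=R\,dB\,R+R\,dB\,R\,dB\,R$. The second term is $-Q\,dW\,Q\,dW\,R=-\beta\,\tau(Q)\,QR\,dr$. Hence
$$dQ=iQ\,dW\,R+\beta\,\varepsilon\,QR\,dr,\qquad\text{where}\quad\varepsilon_r=\frac z{1-z}-\tau(Q_r).$$
Since $Q_0=z/(1-z)$, taking traces yields
$$\varepsilon_r=-\beta\int_0^r\varepsilon_v\,\tau(Q_vR_v)\,dv .$$
The series $\tau(QR)$ has no constant term. So if $z^n$ divides $\varepsilon_r$ for all $r$, then so does $z^{n+1}$. Thus $\varepsilon=0$, which is the first identity.

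The second equation in (2.3) is the first with products reversed and $i$ replaced by $-i$. The same computation with these changes gives the second identity. ∎

### 4.2. The Identification

Tensor products of Fock space vectors are formed degree by degree, with $\Omega$ as the unit.

**Lemma 4.2.** *Let $r<r'$ and $A,B\in\mathscr W_r$. Put $\eta=(W_{r'}-W_r)\Omega$. Then*
$$A\,(W_{r'}-W_r)\,B\,\Omega=A\Omega\otimes\eta\otimes B\Omega .$$

*Proof.* Let $\mathcal F_r$ be the Fock space over the functions supported in $[0,r]$. It is invariant under $\mathscr W_r$. The annihilation part of $W_{r'}-W_r$ vanishes on $\mathcal F_r$, so $(W_{r'}-W_r)B\Omega=\eta\otimes B\Omega$.

The vector $\eta$ has degree one and is orthogonal to $\mathcal F_r$. Therefore the map $\xi\mapsto\xi\otimes\eta\otimes B\Omega$ on $\mathcal F_r$ is a multiple of an isometry, and it intertwines the creation and annihilation operators of functions supported in $[0,r]$. It then intertwines every $A\in\mathscr W_r$. Take $\xi=\Omega$. ∎

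**Proposition 4.3.** *For every Laurent polynomial $p$,*
$$\mathscr S_{s,t}\big(p(u)\big)=(\tilde{\mathscr G}_{s,t}p)(b). \tag{4.1}$$

*Proof.* By Lemmas 4.1 and 4.2, the vectors $\Phi_r=Q^+_r\Omega$ satisfy
$$\Phi_r=\frac z{1-z}\,\Omega+i\lim\sum_j\Phi_{r_j}\otimes(W_{r_{j+1}}-W_{r_j})\Omega\otimes(\Omega+\Phi_{r_j}), \tag{4.2}$$
where the limit is over partitions of $[0,r]$ with mesh tending to zero. The middle factor has degree one. So the component of degree $k$ on the right involves only components of $\Phi$ of degree less than $k$. By induction on $k$, equation (4.2) has at most one solution.

The isometry $\delta$ fixes $\Omega$ and respects tensor products. By (2.2), it carries the solution of (4.2) for $W=\sqrt s\,X$ to a solution for $W=Z$. By uniqueness, this is the solution built from $b_{s,t}$. The same argument applies to $Q^-$. Setting $r=1$ and comparing coefficients of $z^n$, we obtain
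$$\mathscr S_{s,t}\big(q_n^s(u^{\pm1})\big)=q_n^{s-t}(b^{\pm1}).$$
By Proposition 3.4, this is (4.1) on a basis of the Laurent polynomials. ∎

*Proof of Theorem 1.2.* Since $u$ is unitary with law $\nu_s$, the map $\varphi\mapsto\varphi(u)$ is a unitary isomorphism from $L^2(\nu_s)$ onto $L^2(u,\tau)$. By (4.1) and Theorem 1.1(2), the isometry $\mathscr S_{s,t}$ maps the Laurent polynomials in $u$ onto the Laurent polynomials in $b$. Taking closures proves part 2.

By Theorem 1.1(1), the map
$$F\longmapsto\mathscr S_{s,t}\big((\tilde{\mathscr G}_{s,t}^{-1}F)(u)\big)$$
is a composition of unitary isomorphisms, taking $\mathscr A_{s,t}$ onto $L^2_{\rm hol}(b,\tau)$. By (4.1), it sends each Laurent polynomial $F$ to $F(b)$. The Laurent polynomials are dense in $\mathscr A_{s,t}$, because they are the image of a dense subspace of $L^2(\nu_s)$. So this map is the unique continuous extension of the functional calculus, which proves parts 1 and 3. ∎

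**Remark 4.4.** The extension agrees with the usual holomorphic functional calculus on every function $F$ analytic in $\mathbb C\setminus\{0\}$. Indeed, the partial sums $F_n$ of its Laurent series satisfy $F_n(b)\to F(b)$ in operator norm. Hence $(F_n)$ converges in $\mathscr A_{s,t}$, and evaluation at points of $\Sigma_{s,t}$ shows that the limit is $F$.
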